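\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\G}{\Gamma}
\newcommand{\X}{\mathbf{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Tilting-connectedness of Brauer graph algebras]{Kauer moves and tilting-connectedness of Brauer graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
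\subjclass[2020]{Primary 16E35, 16G20; Secondary 57K20, 32G15}
\keywords{Brauer graph algebras, tilting mutation, derived equivalence, Kauer moves, line fields, quadratic differentials}

\begin{abstract}
In this paper we determine which Brauer graph algebras are tilting-connected. A non-local Brauer graph algebra has this property if and only if its Cartan matrix has rank at least two, that is, unless its graph has one vertex or is bipartite with two vertices. Outside these two families, derived equivalent Brauer graph algebras are therefore always related by Kauer moves. Inside them, a derived equivalence class splits into at most three classes under Kauer moves, and we give the exact number.
\end{abstract}

\maketitle

\section*{Introduction}

Brauer graph algebras are among the few self-injective algebras whose tilting theory can be drawn on a surface. Kauer~\cite{Ka} found a local move on Brauer graphs which preserves the derived category. Marsh and Schroll~\cite{MS} recognised this move as the flip when the graph is a triangulation. As any two triangulations of a marked surface are related by flips, they concluded that the surface determines a Brauer graph algebra up to derived equivalence.

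The derived equivalence classification has since been completed by Opper and Zvonareva~\cite{OZ}, who showed that the invariants of Antipov~\cite{An} suffice. Their proof uses $A_\infty$-categories and does not decide which graphs are related by Kauer moves. Antipov had shown that in genus zero all derived equivalent graphs are so related, and had given a pair in higher genus which is not~\cite[Ex.~4.7]{An} (see also~\cite[Rem.~1.18]{So}).

Behind this lies a finer question. Kauer's tilting complex is an irreducible mutation in the sense of Aihara and Iyama~\cite{AI}, and an algebra is \emph{tilting-connected} if iterated irreducible mutation reaches all of its basic tilting complexes. Adachi, Aihara and Chan~\cite{AAC} proved this for Brauer graphs which are trees or have a single cycle, of odd length; these give exactly the tilting-discrete Brauer graph algebras. It fails for the digon, as Aihara, Grant and Iyama observed. Aihara~\cite[Thm.~2.6]{Ai3} extended their argument to further Brauer graphs, and noted that it does not determine the number of components or separate the even shifts of the algebra.

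We answer both questions for all Brauer graphs, in every genus and with arbitrary multiplicities. Our main result is that \emph{a non-local Brauer graph algebra is tilting-connected if and only if its Cartan matrix has rank at least two} (Theorem~\ref{thm:main} and Corollary~\ref{cor:iff}). Thus the theorem of Marsh and Schroll extends from triangulations to all Brauer graphs of rank at least two: two such graphs with the same invariants are related by Kauer moves, and moreover every tilting complex is obtained by such moves. In rank one we show that all shifts of the algebra lie in different components, and that a derived equivalence class consists of one, two or three classes under Kauer moves (Theorem~\ref{thm:rankone}).

Several ideas used here come from elsewhere. Lifting tilting complexes to an order goes back to Rickard~\cite{Ri} and was applied to Brauer graph algebras by Eisele~\cite{Ei} and Gnedin~\cite{Gn}. Our description of tilting complexes by arcs combines a version of this with the geometric model for gentle algebras~\cite{HKK,OPS,APS}. Cutting along dual arcs is a combinatorial form of the collapsing of subsurfaces in~\cite{BMQS}, and one step is a peak reduction in the style of~\cite{BB}. The main theorem is analogous to the monodromy theorem of Calderon and Salter~\cite{CS} for abelian differentials, but does not use it and needs no bound on the genus. The count in rank one rests on the classification of components of strata by Boissy~\cite{Bo} and by Chen and Gendron~\cite{CG}.

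In Section~1 we fix notation and prove a lemma on mutation at two summands. In Section~2 we describe all tilting complexes in terms of the surface. In Section~3 we study what happens when the surface is cut along an edge of the dual graph, and in Section~4 we use this to prove the main theorem by induction. Finally, in Section~5 we treat rank one, where all the counter-examples occur.

\section{Brauer graph algebras}

Let $K$ be an algebraically closed field. Modules are right modules, and paths are composed from right to left.

\subsection{Brauer graphs and Kauer moves}

A \emph{Brauer graph} $\G$ is a finite connected graph with a cyclic ordering of the half-edges at each vertex $v$, drawn anticlockwise, and with multiplicities $m(v)\geq1$. Unless stated otherwise it has at least two edges. For a half-edge $h$, let $\iota h$ be the other half of its edge and $\rho h$ its successor. The quiver $Q$ has a vertex for each edge of $\G$, and an arrow $\alpha_h$ from the edge of $h$ to the edge of $\rho h$. For $h$ at $v$, let $C_h$ be the path $\cdots\alpha_{\rho h}\alpha_h$ of length $m(v)\val(v)$. Put
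\[
\Lambda=KQ/(\alpha_{\iota\rho h}\alpha_h)_h,\qquad A=A_\G=\Lambda/(C_h-C_{\iota h})_h .
\]
The \emph{Brauer graph algebra} $A_\G$ is symmetric and special biserial, and it determines $\G$ \cite[Lemma~3.1]{AZ}. We write $e_a$ for the idempotent of an edge $a$.

The Cartan matrix of $A_\G$ is $I^{T}\operatorname{diag}(m)\,I$, where $I$ is the vertex-edge incidence matrix. So if $\G$ has $n$ vertices, the rank of the Cartan matrix is $n-1$ when $\G$ is bipartite and $n$ otherwise. We call this number the \emph{rank} of $\G$.

The \emph{Kauer move} $\mu_a\G$ at an edge $a$ slides each end of $a$ along the first half-edge following it which does not belong to $a$, up to the far end of that edge. An end at a vertex of valency one stays in place. The classes of Brauer graphs under these moves and their inverses are the \emph{Kauer classes}.

\begin{theorem}\cite[Thm.~A]{OZ}\label{thm:OZ}
The algebras $A_\G$ and $A_{\G'}$ are derived equivalent if and only if $\G$ and $\G'$ have the same numbers of vertices, edges and faces, the same multisets of multiplicities and of perimeters of faces, and are both bipartite or both not bipartite.
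\end{theorem}

\subsection{Tilting mutation}

Since $A$ is symmetric, a bounded complex $T$ of finitely generated projective modules is tilting as soon as it generates the homotopy category of such complexes and $\Hom(T,T[i])=0$ for $i>0$. If $T=U\oplus Y$ is a basic tilting complex, its \emph{left mutation} $\mu^+_Y(T)$ replaces $Y$ by the cone of a minimal left $\add U$-approximation of $Y$. The right mutation $\mu_Y^-(T)$ is dual. Both are tilting~\cite{AI}, and they are \emph{irreducible} if $Y$ is indecomposable. The \emph{tilting graph} has the basic tilting complexes as vertices and the irreducible mutations as edges. We use the following known facts.

\begin{proposition}\label{pro:facts}
\begin{enumerate}[(a)]
\item \cite{Ka,Ai2} The endomorphism algebra of $\mu^+_{e_aA}(A)$ is $A_{\mu_a\G}$. Dually, right mutation gives the inverse move.
\item \cite[Thms.~2.26, 2.37]{AI}, \cite[\S3]{IY} Two basic tilting complexes which share all but one indecomposable summand lie in the same component of the tilting graph.
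\item \cite{AIR,Ja} Let $e$ be a sum of idempotents $e_a$. The basic tilting complexes in degrees $-1,0$ having $eA$ as a summand form a poset isomorphic to that of the support $\tau$-tilting $A/AeA$-modules. Its extreme elements are $A$ and $\mu^+_{(1-e)A}(A)$, and the edges of its Hasse diagram are irreducible mutations.
\item \cite[Thm.~6.7]{AAC}, \cite{Ai1} If $\G$ is a tree or has a single cycle, of odd length, then $A_\G$ is tilting-connected.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{l:two}
Suppose that $\G$ has at least three edges. Let $T=U\oplus Y\oplus Z$ lie in the component of $A$, with $Y,Z$ indecomposable. Then $\mu^{\pm}_{Y\oplus Z}(T)$ lie in this component too.
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:facts}(a), $\End(T)$ is a Brauer graph algebra. So we may assume that $T=A$, $Y=e_aA$ and $Z=e_bA$, and by duality we need only treat $\mu^+$. Put $B=A/AeA$ with $e=1-e_a-e_b$.

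As $\G$ is connected, some half-edge of $a$ or $b$, say of $a$, is the successor of a half-edge of a third edge. Then at most one arrow of $B$ ends at $a$, so $e_aB$ is uniserial. Apart from biserial projective-injective modules, the indecomposable modules over the special biserial algebra $B$ are string and band modules~\cite{WW}. If such a module lies in $\Fac e_aB$, all of its peaks are at $a$, and each has at most one arm. Hence it is a string module with at most two peaks. So the torsion class $\Fac e_aB$ contains only finitely many indecomposables.

This is the torsion class of the left mutation of $B$ at $e_bB$. Every non-zero support $\tau$-tilting module has a left mutation, with strictly smaller torsion class~\cite[Thm.~2.35]{AIR}. Thus finitely many mutations lead from $B$ to $0$, and Proposition~\ref{pro:facts}(c) applies.
\end{proof}

\section{Surfaces and tilting complexes of Brauer graph algebras}

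The aim of this section is to identify the tilting graph with a graph defined by a surface with a line field.

\subsection{Graded surfaces}

Angles are measured in units of $\pi$. Given a line field $\eta$, let $w(\kappa)$ be the total rotation of the tangent line of an immersed path $\kappa$ relative to $\eta$.

\begin{definition}
A \emph{graded surface} $\X=(S,V,F,\eta)$ consists of a closed connected oriented surface $S$, disjoint finite non-empty sets $V,F\subset S$, and a line field $\eta$ on $S\setminus(V\cup F)$. We require that a small anticlockwise circle has $w=0$ around each $v\in V$, and $w=p_f\geq1$ around each $f\in F$. We call $p_f$ the \emph{perimeter} of $f$.
\end{definition}

Throughout, $g$ is the genus of $S$, $n=|V|$ and $r=|F|$. The Poincar\'e--Hopf theorem gives
\begin{equation}\label{eq:PH}
\sum_{f\in F}(p_f-2)=4g-4+2n .
\end{equation}
The \emph{rank} $\rk\X$ is $n-1$ if $\eta$ is orientable and $n$ otherwise.

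An \emph{arc} is a non-trivial immersed path with endpoints in $V$ and interior in $S\setminus(V\cup F)$, up to homotopy of such paths. A \emph{dual arc} is defined likewise with endpoints in $F$, and is always assumed simple. A \emph{grading} of either is a continuous real function $\varphi$ along it which lifts the angle from $\eta$ to the tangent line.

Let $u,u'$ be graded ends at the same point. Let $\kappa$ run anticlockwise around this point from $u$ to $u'$, meeting both at right angles. We call $\kappa$ a \emph{rotation}, and its \emph{angle} is the integer $\varphi_u-\varphi_{u'}+w(\kappa)$, the gradings being evaluated at the endpoints of $\kappa$. Angles are additive, and a full turn has angle $0$ at $v\in V$ and $p_f$ at $f\in F$. A \emph{corner} of an embedded graph is the rotation from a half-edge to its successor.

A \emph{dissection} is an embedded graph $\Delta$ with vertex set $V$, considered up to isotopy, whose complementary regions are discs containing exactly one point of $F$ each. It has $n+r+2g-2$ edges. A \emph{graded dissection} is a dissection with a grading of each edge such that all corners have angle $0$.

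The dual graph $\Delta^*$ has vertex set $F$. Given gradings of the edges $a$ of $\Delta$, we grade each dual edge $a^*$ so that $0<\varphi_{a^*}-\varphi_a<1$ at the crossing. A corner of $\Delta$ and the opposite corner of $\Delta^*$ lie in a quadrilateral. A contractible anticlockwise simple loop has $w=2$, and applying this to the quadrilateral shows that the two angles have sum $1$. Hence \emph{$\Delta$ is a graded dissection if and only if all corners of $\Delta^*$ have angle $1$.}

A Brauer graph $\G$ is a dissection of a closed surface. Let $\eta_\G$ be the line field which is radial at the vertices, is tangent to the edges, and has a $p$-pronged singularity in each face of perimeter $p$. This gives a graded surface $\X_\G$, in which $\G$ is a graded dissection with $\varphi=0$. The field $\eta_\G$ is orientable if and only if $\G$ is bipartite, so $\rk\X_\G$ is the rank of $\G$.

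Conversely, let $\Delta$ be a graded dissection of $\X$. Its gradings give paths from $\eta$ to $\eta_\Delta$ at the midpoints of the edges. The condition on corners lets us extend these along the arrows of the quiver of $\Delta$, which is a deformation retract of $S\setminus(V\cup F)$. Thus $\X$ is identified with $\X_\Delta$, up to homotopy of the line field.

The Kauer move at an edge $a$ of $\Delta$ replaces $a$ by the concatenation $a'$ of $a$ with one or two of the other edges. Grade $a'$ by $\varphi_a+1$ along $a$. As the corners involved have angle $0$, this grading agrees with those of the other edges where $a'$ runs parallel to them. So $\mu_a\Delta$ is again a graded dissection. The \emph{Kauer graph} $\K(\X)$ has the graded dissections as vertices and the Kauer moves as edges.

\subsection{Tilting complexes}

Let $\gamma$ be a graded arc of $\X_\G$ in minimal position with $\G^*$. To a crossing with $a^*$ attach the module $e_a\Lambda$, in cohomological degree $-\lceil\varphi_\gamma-\varphi_{a^*}\rceil$. Between consecutive crossings $\gamma$ winds around a point of $V$, and so defines a non-zero path in $\Lambda$. These paths are the differential of the \emph{string complex} $L_\gamma$. Put $T_\gamma=L_\gamma\otimes_\Lambda A$, and let $L_\Delta$ and $T_\Delta$ denote the sums over the edges of a graded dissection $\Delta$.

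Give the arrows positive weights such that all the $C_h$ have the same weight. Then $\Lambda$ and $A$ are graded algebras, and we call this grading \emph{internal}. The symbol $\Hom$ includes morphisms of all internal degrees.

\begin{proposition}\label{pro:model}
\begin{enumerate}[(a)]
\item Up to internal shift, the indecomposable bounded complexes of finitely generated graded projective $\Lambda$-modules are, in the homotopy category, the pairwise non-isomorphic complexes $L_\gamma$ and the band complexes. A band complex $L$ has $\Hom(L,L[1])\neq0$.
\item For arcs in minimal position, $\bigoplus_i\Hom(L_\gamma,L_{\gamma'}[i])$ has a basis given by their crossings and by the rotations from an end of $\gamma$ to an end of $\gamma'$ (full turns are allowed, and the trivial rotation gives the identity). A rotation of angle $d$ lies in degree $d$. A crossing which gives a morphism of degree $d$ also gives one of degree $1-d$ in the opposite direction.
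\item The cone of a rotation of angle $0$ is the string complex of the corresponding concatenation.
\end{enumerate}
\end{proposition}

\begin{proof}
For finite-dimensional gentle algebras these statements hold without internal grading, by \cite[\S\S2--4]{OPS}; see also~\cite{HKK,APS}. The indecomposable graded projective $\Lambda$-modules with top in internal degrees $-k,\dots,k$ are the indecomposable projectives of a finite-dimensional gentle algebra $\Lambda_k$. Its quiver is a finite part of the $\Z$-cover of $Q$ defined by the weights, and its surface is the corresponding part of the $\Z$-cover of $S\setminus(V\cup F)$. Any finite set of graded complexes is defined over some $\Lambda_k$. The internal shifts of $L_\gamma$ correspond to the lifts of $\gamma$. Finally, the crossings and rotations from $\gamma$ to $\gamma'$ correspond to the oriented intersections from a fixed lift of $\gamma$ to all lifts of $\gamma'$.
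\end{proof}

Choose signs $\epsilon_h=-\epsilon_{\iota h}$ and put $z=\sum_h\epsilon_hC_h$. Let $\sigma$ be the automorphism $\alpha_h\mapsto\epsilon_h\epsilon_{\rho h}\alpha_h$ of $\Lambda$ and of $A$. One sees on the basis of paths that $z$ is not a zero divisor, that $zx=\sigma(x)z$ for $x\in\Lambda$, and that $A=\Lambda/\Lambda z$. In particular, if $L$ is a complex of projective $\Lambda$-modules, then $Lz^j/Lz^{j+1}$ is the twist of $L/Lz$ by a power of $\sigma$.

\begin{lemma}\label{l:lift}
Let $T$ be a minimal bounded complex of finitely generated projective $A$-modules with $\Hom(T,T[i])=0$ for all $i>0$.
\begin{enumerate}[(a)]
\item After multiplying the weights by a positive integer, $T\cong L/Lz$ for a bounded complex $L$ of finitely generated graded projective $\Lambda$-modules.
\item If $L,L'$ are two such lifts, then $\Hom(L,L'z^j[i])=0$ for all $i>0$ and $j\geq0$.
\end{enumerate}
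\end{lemma}

\begin{proof}
As $\Hom(T,T[1])=0$, the isomorphism class of $T$ is open in the variety of complexes with the same terms (see~\cite{HS}). So $T$ is invariant under every connected algebraic group of automorphisms of $A$ fixing the $e_a$, since its stabiliser is an open subgroup. The rescalings of the arrows with product $1$ around each vertex form a torus acting on $A$, and this torus contains $\sigma$. Hence $T^\sigma\cong T$.

Likewise, $T$ is invariant under the action of $K^*$ given by the weights. The pairs consisting of $t\in K^*$ and a $t$-semilinear automorphism of $T$ therefore form a linear algebraic group mapping onto $K^*$. Some cocharacter of this group maps to $t\mapsto t^k$ with $k>0$. Its weight spaces make $T$ a graded complex, once the weights are multiplied by $k$.

Lift the terms of $T$ to graded projective $\Lambda$-modules $L$, and the differential to a homogeneous map $d$. Suppose that $d^2L\subseteq Lz^j$, as is true for $j=1$. Then $d^2$ induces a chain map $T\to(Lz^j/Lz^{j+1})[2]\cong T[2]$, which is null-homotopic. Lift a homogeneous null-homotopy to a map $s\colon L\to Lz^j$. Then $(d-s)^2L\subseteq Lz^{j+1}$. For large $j$ there is no non-zero map $L\to Lz^j$ of internal degree $0$, so repeating this step proves (a).

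For (b), filter the complex $\Hom^\bullet(L,L'z^j)$ by the powers of $z$. The filtration is finite in each internal degree. Its subquotients are isomorphic to $\Hom_A^\bullet(T,T)$, which has no cohomology in positive degrees.
\end{proof}

\begin{theorem}\label{thm:dictionary}
The map $\Delta\mapsto T_\Delta$ is an isomorphism from $\K(\X_\G)$ to the tilting graph of $A_\G$. The indecomposable summands of $T_\Delta$ are the $T_\gamma$ for the edges $\gamma$ of $\Delta$, and $T_\gamma$ determines the graded arc $\gamma$.
\end{theorem}

\begin{proof}
Let $\Delta$ be a graded dissection and $L=L_\Delta$. By Proposition~\ref{pro:model}(b), $\Hom(L,L[i])=0$ for $i\neq0$. Rescaling the terms of a string complex shows that $Lz\cong L$. So the sequence $0\to Lz\to L\to T_\Delta\to0$ gives $\Hom(T_\Delta,T_\Delta[i])=0$ for $i>0$. Every edge of $\G$ is an iterated concatenation of edges of $\Delta$ along rotations, so $T_\Delta$ generates by Proposition~\ref{pro:model}(c). Thus $T_\Delta$ is tilting.

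Let $\gamma,\gamma'$ be edges of graded dissections with $T_\gamma\cong T_{\gamma'}$. By Lemma~\ref{l:lift}(b) with $i=j=1$, every morphism $T_\gamma\to T_{\gamma'}$ lifts to $L_\gamma\to L_{\gamma'}$. Taking $\gamma'=\gamma$, we see that the degree zero part of the finite-dimensional graded algebra $\End(T_\gamma)$ is local. Hence $T_\gamma$ is indecomposable. In general, lift an isomorphism and its inverse to maps $x=\sum x_k$ and $y=\sum y_k$, written as sums of homogeneous components. Then $\sum y_{-k}x_k$ is the identity modulo $z$, so it is invertible by the graded Nakayama lemma. Some $y_{-k}x_k$ is therefore invertible, and $\gamma=\gamma'$ by Proposition~\ref{pro:model}(a).

Now let $T$ be a basic tilting complex. Lift each indecomposable summand by Lemma~\ref{l:lift}(a). The lifts are indecomposable, and their sum has no self-extensions of positive degree. By Proposition~\ref{pro:model} they are string complexes of arcs without crossings or self-crossings. Two ends at the same vertex are joined by rotations of angles $d$ and $-d$, so $d=0$. Let $\Delta$ be the graph formed by $V$ and these arcs.

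We use homology with coefficients in $\Z/2$. The Grothendieck group of projective $A$-modules, taken modulo $2$, is $H_1(S\setminus F,V)$, and $[T_\gamma]$ corresponds to $[\gamma]$. The summands of $T$ give a basis, so $H_*(S\setminus F,\Delta)=0$. By duality $H^*(S\setminus\Delta,F)=0$, which means that each component of $S\setminus\Delta$ is a disc containing one point of $F$. So $\Delta$ is a graded dissection and $T\cong T_\Delta$.

Finally, let $a'$ be the new edge of $\mu_a\Delta$. Applying Proposition~\ref{pro:model}(c) once or twice gives a triangle $T_a\to U\to T_{a'}\to T_a[1]$ with $U\in\add T_{\Delta\setminus a}$. As $\Hom(T_{a'},T_{\Delta\setminus a}[1])=0$, the first map is a left approximation. Hence $T_{\mu_a\Delta}=\mu^+_{T_a}(T_\Delta)$.
\end{proof}

\section{Cutting along the dual graph}

Let $G$ be an embedded graph with vertex set $F$ whose edges are graded dual arcs. Each component of $S\setminus G$ carries the line field $\eta$. We fill in each of its ends by a point, whose perimeter is the value of $w$ on a circle around it. For an end bordered by the corners $c_1,\dots,c_k$ of $G$, following the boundary gives
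\begin{equation}\label{eq:per}
\text{perimeter}=\sum_{j=1}^k\bigl(\operatorname{angle}(c_j)-1\bigr).
\end{equation}
A \emph{punctured disc} is a disc containing one point of $V$ and no point of $F$; its end has perimeter $0$. If exactly one component is not a punctured disc, we denote it by $\X\setminus G$. It is a graded surface provided that it meets $V$ and its perimeters are positive.

A dual arc $\delta$ with distinct endpoints $f,f'$ is called a \emph{tether}. Cutting along it creates one point, of perimeter $p_f+p_{f'}-2$. Cutting along an oriented non-separating loop $\delta$ at $f$ creates two points, of perimeters $\ell(\delta)$ on the left and $p_f-2-\ell(\delta)$ on the right. Moving $\delta$ to the left across a point of $V$ lowers $\ell(\delta)$ by $2$. So if we push a point of $V$ around a simple loop crossing $\delta$ once, in either direction, then $\ell(\delta)$ changes by $\pm2$. The same holds for the perimeters on the two sides of a non-separating closed curve made of two tethers.

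Let $\xi\in H_1(S,F;\Z/2)$ be the class whose intersection number with each closed curve is its value of $w$ modulo $2$. Then $\xi=0$ if and only if $\eta$ is orientable, and $\partial\xi$ is the sum of the points of odd perimeter. For a non-separating dual arc $\delta$,
\begin{equation}\label{eq:xi}
\eta\text{ is orientable on }\X\setminus\delta\iff\xi\in\{0,[\delta]\}.
\end{equation}

\begin{lemma}\label{l:extend}
Suppose that all corners of $G$ have angle at least $1$, and that $\X\setminus G$ is a graded surface with a graded dissection $\bar\Delta$. Then $G\subseteq\Delta^*$ for some graded dissection $\Delta$ of $\X$.
\end{lemma}

\begin{proof}
We attach the edges of $\bar\Delta^*$ to the corners of $G$. Consider the universal cover of a collar of an end bordered by $G$. There the half-edges of $\bar\Delta^*$ form a sequence $(u_i)_{i\in\Z}$ and the corners of $G$ form a sequence $(c_j)_{j\in\Z}$. Put $y_j=\operatorname{angle}(c_j)-1\geq0$. Let $\theta(i,j)$ be the angle from the first side of $c_j$ to $u_i$, when $u_i$ is extended across the collar into $c_j$. Then
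\[
\theta(i+1,j)=\theta(i,j)+1,\qquad\theta(i,j+1)=\theta(i,j)-y_j .
\]
The first equation holds because $\bar\Delta^*$ has angles $1$. The second follows from $w=2$ for the triangle formed by the two extensions of $u_i$ and the edge of $G$ between them.

By \eqref{eq:per} the $y_j$ have positive sum over a period. So for each $i$ there is exactly one $j$ with $1\leq\theta(i,j)\leq y_j$, and we attach $u_i$ to this $c_j$. The assignment is monotone and periodic, so it is realised by disjoint arcs in the collar. It divides each $c_j$ into corners of angle $1$. The corners of the punctured discs already have angle $1$, by \eqref{eq:per}. All regions of the resulting graph are punctured discs, so it is dual to a graded dissection.
\end{proof}

In the next statement a dissection may have a single edge.

\begin{proposition}\label{pro:exist}
Every graded surface of rank at least one has a graded dissection.
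\end{proposition}

\begin{proof}
We use induction on $n+r+2g$. If $g=0$ and $r=1$, take any tree with vertex set $V$. It can be graded edge by edge, since a full turn at a vertex has angle $0$. If $g=0$, $r=2$ and $n=1$, both perimeters are $1$, and a tether is the required dual graph.

Otherwise we find a non-separating dual arc $\delta$ such that $\X\setminus\delta$ is a graded surface of rank at least one. The corners of $\delta$ then have positive angles, and Lemma~\ref{l:extend} applies. By \eqref{eq:xi}, the rank condition only asks that $[\delta]\neq\xi$ when $n=1$.

If $r\geq2$, then by \eqref{eq:PH} some $f$ has $p_f\geq2$, and we take a tether ending at $f$. For $n=1$ we have $r\geq3$ or $g\geq1$, so such tethers represent at least two classes and we can avoid $\xi$. If $r=1$, take a non-separating loop $\delta$, with $\xi\cdot\delta=1$ when $n=1$. Push a point of $V$ until $\ell(\delta)\in\{1,2\}$; for $n=1$ parity forces $\ell(\delta)=1$. The other perimeter is $4g+2n-4-\ell(\delta)\geq1$.
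\end{proof}

Two dual arcs are \emph{compatible} if both are edges of $\Delta^*$ for some graded dissection $\Delta$. Two loops at $f$ are \emph{linked} if their interiors are disjoint and their ends alternate around $f$.

\begin{lemma}\label{l:compatible}
Let $\delta,\delta'$ be non-separating dual arcs with disjoint interiors. Suppose that $\X\setminus\delta$, $\X\setminus\delta'$ and $\X\setminus(\delta\cup\delta')$ are graded surfaces, the last of rank at least one. Then $\delta$ and $\delta'$ are compatible in each of the following cases:
\begin{enumerate}[(a)]
\item $\delta$ is a tether ending at $f$, and $\delta'$ is either a loop at $f$, or a tether from a third point to $f$ with $p_f\geq2$;
\item both are tethers from $f_0$ to $f_1$, and $p_{f_0},p_{f_1}\geq2$;
\item they are linked loops;
\item they are loops at one point which together bound a punctured disc.
\end{enumerate}
\end{lemma}

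\begin{proof}
By Lemma~\ref{l:extend} and Proposition~\ref{pro:exist}, it suffices to grade $\delta\cup\delta'$ so that $y=\operatorname{angle}-1$ is non-negative at every corner.

In case (a), changing the grading of $\delta$ transfers angle between the two corners next to $\delta$ at $f$. Their angles have sum at least $2$, and the other corners have positive angles. In case (d), the two corners of the disc have values of $y$ with sum $0$, and changing the grading of $\delta$ makes both $0$. At the other two corners $y$ is a perimeter of $\X\setminus(\delta\cup\delta')$.

In cases (b) and (c) the four values of $y$ form a $2\times2$ matrix. In (b) the rows correspond to $f_0,f_1$, with sums $p_{f_0}-2$ and $p_{f_1}-2$. The columns correspond to the sides of $\delta\cup\delta'$, and their sums are the perimeters there. In (c) the rows correspond to the sides of $\delta$ and the columns to the sides of $\delta'$. Each sum is then one less than a perimeter of $\X\setminus\delta$ or $\X\setminus\delta'$. In both cases all row and column sums are non-negative, so some non-negative integer matrix has these sums. Changing the grading of $\delta$ adds multiples of
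$\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$,
and so reaches every integer matrix with these sums.
\end{proof}

A non-separating dual arc $\delta$ is \emph{good} if $\X\setminus\delta$ is a graded surface of rank at least two.

\begin{lemma}\label{l:component}
Suppose that $\delta$ is good and $\K(\X\setminus\delta)$ is connected. Then the graded dissections $\Delta$ with $\delta\subset\Delta^*$ lie in a single component $\C(\delta)$ of $\K(\X)$.
\end{lemma}

\begin{proof}
There is such a dissection $\G$ by Proposition~\ref{pro:exist} and Lemma~\ref{l:extend}; say $\delta=a^*$. Give it multiplicities $1$ and identify $\X$ with $\X_\G$. Put $A=A_\G$ and $\bar A=(1-e_a)A(1-e_a)$. Then $\bar A$ is the Brauer graph algebra of $\G\setminus a$, whose graded surface is $\X\setminus\delta$. This graph has at least two edges, as its rank is at least two. Regard complexes of projective $\bar A$-modules as complexes of projective $A$-modules. For an arc $\gamma$ disjoint from $\delta$, the complex $T_\gamma$ is then the same for both algebras.

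Let $\Delta$ be another graded dissection with a dual edge $b^*=\delta$. Then $\Delta\setminus b$ is a graded dissection of $\X\setminus\delta$. By hypothesis and Theorem~\ref{thm:dictionary}, there is a sequence of irreducible mutations $\bar A=\bar T_0,\dots,\bar T_k=T_{\Delta\setminus b}$ over $\bar A$.

Suppose that $\bar T_i\oplus Z$ is a tilting complex in the component of $A$, as is true for $i=0$, and that $\bar T_{i+1}=\mu_Y^\pm(\bar T_i)$. Then $\mu^\pm_{Y\oplus Z}(\bar T_i\oplus Z)$ has $\bar T_{i+1}$ as a summand, and lies in the same component by Lemma~\ref{l:two}. By induction this component contains a complex with summand $T_{\Delta\setminus b}$. By Proposition~\ref{pro:facts}(b) it contains $T_\Delta$.
\end{proof}

\section{Tilting-connectedness in rank at least two}

\begin{theorem}\label{thm:main}
If $\X$ is a graded surface of rank at least two, then $\K(\X)$ is connected. Hence every Brauer graph algebra whose Cartan matrix has rank at least two is tilting-connected.
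\end{theorem}

We recall two results on arc complexes, of which only connectedness is needed.

\begin{theorem}\label{thm:arcs}
Let $\Sigma$ be a compact connected oriented surface of genus $g$ with boundary.
\begin{enumerate}[(a)]
\item \cite{Ha}, \cite[Thm.~4.8]{Wa} Let $b_0\neq b_1$ be boundary points, lying on $\nu\in\{1,2\}$ boundary components. The complex of systems of disjoint arcs from $b_0$ to $b_1$ with connected complement is $(2g+\nu-3)$-connected. In particular it is connected if $g\geq1$.
\item \cite[Prop.~7.2]{HW} Fix a boundary point and $k$ interior points. The complex of systems of disjoint arcs from the boundary point to distinct members of these $k$ points is $(k-2)$-connected. In particular it is connected if $k\geq2$.
\end{enumerate}
\end{theorem}

We apply these after replacing points of $F$ or $V$ by boundary circles. We also use the fact that a connected graph stays connected when we delete a set of pairwise non-adjacent vertices, provided that the neighbours of each deleted vertex span a connected subgraph.

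In the next three lemmas, $\X$ has rank at least two, and we assume that Theorem~\ref{thm:main} holds for smaller values of $n+r+2g$. So $\C(\delta)$ is defined for every good $\delta$, and compatible good arcs define the same component. Call a non-separating dual arc $\delta$ \emph{allowed} if $n\geq3$ or $[\delta]\neq\xi$. By \eqref{eq:xi}, $\delta$ is good if and only if it is allowed and $\X\setminus\delta$ has positive perimeters.

The \emph{type} of a dual arc is its isotopy class when $V$ is forgotten. Being allowed depends only on the type. By general position, two dual arcs of the same type are related by a sequence of \emph{elementary moves}, in each of which the old and the new arc together bound a punctured disc.

\begin{lemma}\label{l:r3}
If $r\geq3$, then $\K(\X)$ is connected.
\end{lemma}

\begin{proof}
If $n=2$ and exactly two perimeters are odd, let $f_0$ have the largest even perimeter. Then $p_{f_0}\geq2$, and in case of equality the two odd perimeters have sum at least $4$, by \eqref{eq:PH}. Otherwise let $f_0$ have the largest perimeter. Then $p_{f_0}\geq3$, for if not, \eqref{eq:PH} gives $g=0$, $n=2$ and all $p_f=2$, so that $\rk\X=1$. In both cases $p_{f_0}+p_f+p_{f'}\geq5$ for all distinct $f,f'\neq f_0$. Moreover $\partial\xi\neq f_0+f$ if $n=2$.

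So every tether ending at $f_0$ is good. Two disjoint such tethers from distinct points are compatible, by Lemma~\ref{l:compatible}(a). By Theorem~\ref{thm:arcs}(b), all these tethers define the same component. Every dual graph contains one of them, since it is connected.
\end{proof}

\begin{lemma}\label{l:r2}
If $F=\{f_0,f_1\}$ and $p_{f_0},p_{f_1}\geq2$, then $\K(\X)$ is connected.
\end{lemma}

\begin{proof}
Put $M=p_{f_0}+p_{f_1}-4=4g+2n-4$. As in the previous proof $(g,n)\neq(0,2)$, so $M\geq2$. All allowed tethers are good. If two of them, $\delta$ and $\delta'$, differ by an elementary move, then $\X\setminus(\delta\cup\delta')$ has the single perimeter $M$ and has rank $\rk(\X\setminus\delta)-1\geq1$. By Lemma~\ref{l:compatible}(b), $\C(\delta)$ therefore depends only on the type of $\delta$. If $g=0$, there is only one type, it is allowed as $n\geq3$, and we are done. So let $g\geq1$, whence $M\geq4$.

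Call two types of tether adjacent if they have disjoint representatives whose union is non-separating. This graph is connected by Theorem~\ref{thm:arcs}(a) with $\nu=2$. Adjacent types have different homology classes, so the types which are not allowed are pairwise non-adjacent. The neighbours of a type $\delta$ span a connected subgraph, by Theorem~\ref{thm:arcs}(a) with $\nu=1$ for $S$ cut along $\delta$. Hence the allowed types span a connected graph.

For adjacent allowed $\delta,\delta'$, the two perimeters of $\X\setminus(\delta\cup\delta')$ have sum $M$. By pushing a point of $V$ we make one of them $1$ or $2$, so that both are positive. Lemma~\ref{l:compatible}(b) gives $\C(\delta)=\C(\delta')$. Thus all allowed tethers define one component $\C$.

It remains to treat a graded dissection $\Delta$ such that no tether in $\Delta^*$ is allowed. All these tethers then have class $\xi$, and both perimeters are odd and at least $3$. The edges of $\Delta^*$ span $H_1(S,F;\Z/2)$, so one of them is a non-separating loop $\beta=b^*$, say at $f_0$. It is allowed because $\partial\xi\neq0$. It is good because $\Delta\setminus b$ is a graded dissection of $\X\setminus\beta$.

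Take a tether $\delta$ disjoint from $\beta$. Twisting about a curve parallel to $\beta$, on the side from which $\delta$ arrives, changes $[\delta]$ by $[\beta]\neq0$. So we may choose $\delta$ to be allowed. As $p_{f_1}\geq3$, the perimeters of $\X\setminus(\beta\cup\delta)$ are positive. By Lemma~\ref{l:compatible}(a), $\Delta\in\C(\beta)=\C(\delta)=\C$.
\end{proof}

\begin{lemma}\label{l:r1}
Let $g\geq1$, and suppose that $F=\{f_0\}$, or that $F=\{f_0,f_1\}$ with $p_{f_1}=1$. Then $\K(\X)$ is connected.
\end{lemma}

\begin{proof}
We use non-separating loops at $f_0$. Put $M=p_{f_0}-2$, which is $4g+2n-4$ if $r=1$ and $4g+2n-3$ if $r=2$. An allowed loop $\delta$ is good if and only if $1\leq\ell(\delta)\leq M-1$. We have $M\geq5$, except that $M=4$ when $(g,n,r)=(1,2,1)$. In that case an allowed loop has $\xi\cdot\delta=1$, so $\ell(\delta)$ is odd. By pushing a point of $V$, we see that every allowed type contains a good loop.

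\emph{Step 1: for good $\delta$, the component $\C(\delta)$ depends only on the type.}
Good loops differing by an elementary move are compatible, by Lemma~\ref{l:compatible}(d); the rank condition is checked as in Lemma~\ref{l:r2}. Join two good loops of the same type by a sequence of elementary moves. Each move changes $\ell$ by $\pm2$. Suppose that the maximum $k$ of $\ell$ on the sequence is at least $M$, and is attained at $\delta$.

Both neighbours of $\delta$ in the sequence have $\ell=k-2$. So each is of the form $\delta_\tau$, obtained by pushing $\delta$ across a point of $V$ along a simple path $\tau$ from the left side of $\delta$ to that point. Since $n\geq2$, Theorem~\ref{thm:arcs}(b) for $S$ cut along $\delta$ connects the two paths by a sequence $\tau_0,\dots,\tau_s$ in which consecutive paths are disjoint and end at distinct points. Let $\delta_{\tau\tau'}$ be the result of pushing along both $\tau$ and $\tau'$. We replace the passage through $\delta$ by
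\[
\delta_{\tau_0},\ \delta_{\tau_0\tau_1},\ \delta_{\tau_1},\ \delta_{\tau_1\tau_2},\ \dots,\ \delta_{\tau_s}.
\]
This is a sequence of elementary moves on which $\ell$ takes the values $k-2$ and $k-4$. Here $k-4\geq1$, because either $M\geq5$ or $k$ is odd. Repeating this removes all values $\ell\geq M$ without creating any value $\ell\leq0$. Exchanging left and right, we then remove all values $\ell\leq0$. The resulting sequence consists of good loops.

\emph{Step 2: linked allowed types define the same component.}
Take linked representatives $\delta,\delta'$. There is a simple closed curve through a point of $V$ which crosses $\delta$ once and misses $\delta'$, and vice versa. By pushing along these curves we make both loops good. The new perimeter in $\X\setminus(\delta\cup\delta')$ is $M-2>0$, so Lemma~\ref{l:compatible}(c) applies.

\emph{Step 3: adjacent allowed types define the same component.}
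Here two types are adjacent if they have representatives $\delta,\delta'$ with disjoint interiors and connected complement. By Step~2 we may assume that these are not linked. Join the corner between the two ends of $\delta$ to the corner between the two ends of $\delta'$ through the complement. This gives a loop $\beta$ linked with both. If $[\beta]=\xi$, twist $\beta$ about a curve parallel to $\delta$ and disjoint from $\delta\cup\delta'$. The result is still linked with both, and has class $\xi+[\delta]\neq\xi$. So we may take $\beta$ to be allowed, and Step~2 applies twice.

\emph{Step 4: the allowed types span a connected graph.}
The graph of all non-separating types is connected, by Theorem~\ref{thm:arcs}(a) with $\nu=1$. Types which are not allowed occur only for $n=2$ and $r=1$, and they are pairwise non-adjacent. Let $\delta$ be one of them. The loops linked with $\delta$ are the arcs joining the two boundary components of $S$ cut along $\delta$. They span a connected subgraph: for $g\geq2$ by Theorem~\ref{thm:arcs}(a) with $\nu=2$, and for $g=1$ because the arcs across an annulus form a sequence whose consecutive terms are linked. Any other neighbour $\delta'$ of $\delta$ is adjacent to one of them, obtained by joining the two sides of $\delta$ in $S\setminus(\delta\cup\delta')$. So the neighbours of $\delta$ span a connected subgraph, as required.

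Thus all good loops at $f_0$ define one component. Let $\Delta$ be any graded dissection. If $r=2$, then $f_1$ has valency one in $\Delta^*$. So in both cases the loops of $\Delta^*$ at $f_0$ span $H_1(S;\Z/2)$, and one of them, $b^*$, has class different from $0$ and $\xi$. It is good, since $\Delta\setminus b$ is a graded dissection of $\X\setminus b^*$. Hence $\Delta$ lies in this component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n+r+2g$. Lemmas~\ref{l:r3}, \ref{l:r2} and~\ref{l:r1} leave only the case where $g=0$ and either $r=1$, or $r=2$ and one perimeter is $1$. A graded dissection is then a tree, or has a loop as its only cycle. So Proposition~\ref{pro:facts}(d) and Theorem~\ref{thm:dictionary} apply. The second statement follows from Theorem~\ref{thm:dictionary}.
\end{proof}

\begin{corollary}\label{cor:kauer}
Let $\G$ and $\G'$ be Brauer graphs, where $\G$ has at least three vertices, or has two vertices and is not bipartite. The following are equivalent:
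\begin{enumerate}[(a)]
\item $\G$ and $\G'$ are related by Kauer moves;
\item $A_\G$ and $A_{\G'}$ are derived equivalent;
\item $\G$ and $\G'$ have the same invariants, as listed in Theorem~\ref{thm:OZ}.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:OZ} and Proposition~\ref{pro:facts}(a), we need only show that (b) implies (a). Write $A_{\G'}\cong\End(T)$ for a basic tilting complex $T$ over $A_\G$. By Theorem~\ref{thm:main} and Proposition~\ref{pro:facts}(a), $\End(T)\cong A_{\G''}$ for some $\G''$ in the Kauer class of $\G$. Hence $\G'\cong\G''$.
\end{proof}

\section{Rank one and counter-examples}

In this section $\G$ has rank one. So it has one vertex, or it is bipartite with two vertices, and every edge meets every vertex. The following refines the disconnectedness results of~\cite{Ai3}.

\begin{proposition}\label{pro:shifts}
If $\G$ has rank one, the complexes $A_\G[i]$, for $i\in\Z$, lie in pairwise distinct components of the tilting graph.
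\end{proposition}

\begin{proof}
Fix a graded end $u$ at a point $v\in V$. For a graded dissection $\Delta$ of $\X_\G$, all rotations from $u$ to ends of $\Delta$ at $v$ have the same angle $t(\Delta)$. Every edge of $\Delta$ has an end at $v$, and a Kauer move leaves some edge unchanged. So $t$ is constant on the components of $\K(\X_\G)$. Shifting $T_\Delta$ adds $1$ to all gradings, and so lowers $t$ by $1$.
\end{proof}

\begin{corollary}\label{cor:iff}
A connected non-local Brauer graph algebra is tilting-connected if and only if its Cartan matrix has rank at least two. Otherwise its tilting graph has infinitely many components.
\end{corollary}

We now count Kauer classes. Consider the following two conditions on $\G$, where $g$ is its genus.
\begin{enumerate}
\item[(H)] We have $g\geq2$, and the faces of perimeter different from $2$ are either a single face or two faces of equal perimeter.
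\item[(S)] We have $g\geq3$, the graph is bipartite, and all perimeters are congruent to $2$ modulo $4$.
\end{enumerate}

Let $\Q$ be the moduli space of quadratic differentials $q$ in genus $g$ of the following kind. They have order $p_f-2$ at the points $f\in F$, order $0$ meaning a marked point. They have double poles at the points of $V$, which are labelled by their multiplicities. Finally, $q$ is the square of an abelian differential if and only if $\G$ is bipartite.

\begin{theorem}\label{thm:rankone}
Let $\G$ have rank one. The Kauer classes of Brauer graphs derived equivalent to $\G$ are in bijection with the connected components of $\Q$. There are three classes if both \textup{(H)} and \textup{(S)} hold, two if exactly one holds, and one if neither holds.
\end{theorem}

\begin{proof}
Near a pole, $q\sim\lambda\,dx^2/x^2$ with $\lambda\neq0$. If there are two poles, the residue theorem shows that $\lambda$ is the same at both. Scaling gives $\Q\cong\{\lambda=1\}\times\mathbb C^*$. So the components of $\Q$ correspond to those of $\Q^+=\{\lambda\notin\mathbb R_{\leq0}\}$.

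We recall some facts on horizontal foliations; see \cite{St}, \cite[\S3]{BS} and \cite[\S2]{HKK}. Each $q\in\Q^+$ has a leaf with both ends in $V$, and such a leaf persists under small deformations of $q$. Call $q$ \emph{saddle-free} if no leaf joins two points of $F$, equal or not. This is an open condition, satisfied by $e^{i\theta}q$ for all but countably many $\theta$. A saddle-free $q$ decomposes the surface into horizontal strips. Their core leaves form a graded dissection $\Delta(q)$ for the horizontal line field, and $\Delta(q)^*$ consists of the saddle connections crossing the strips. The differentials with a given Brauer graph form a connected cell, parametrised by the periods of these saddle connections in the upper half-plane. By Theorem~\ref{thm:OZ}, the graphs which occur are exactly those derived equivalent to $\G$.

We claim that all saddle-free $q'$ near a given $q\in\Q^+$ give the same Kauer class. Let $\gamma$ be a leaf of $q$ with both ends in $V$, and identify the graded surfaces of the differentials near $q$. Choose a small $\theta>0$ such that $e^{i\theta}q$ is saddle-free, and put $\Delta=\Delta(e^{i\theta}q)$. For $q'$ close enough to $q$ we have $\Delta(e^{i\theta}q')=\Delta$, and $\gamma$ is a graded edge of both $\Delta$ and $\Delta(q')$.

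In the flat metric of $q'$, the edges of $\Delta(q')$ have grading $0$. The edges of $\Delta^*$ have constant gradings in the interval $(-\theta/2\pi,\,1-\theta/2\pi)$. By the definition of string complexes, the tilting complex $T_{\Delta(q')}$ over $A=A_\Delta$ therefore lies in degrees $-1,0$. It has $e_\gamma A$ as a summand. Since $\gamma$ meets every vertex, $A/Ae_\gamma A=\Lambda/\Lambda e_\gamma\Lambda$ is a finite-dimensional gentle algebra. The support $\tau$-tilting graph of any such algebra is connected~\cite{FGLZ}. By Proposition~\ref{pro:facts}(c) and Theorem~\ref{thm:dictionary}, $\Delta(q')$ is obtained from $\Delta$ by Kauer moves and their inverses. This proves the claim, and gives a surjection from the components of $\Q^+$ to the Kauer classes.

For injectivity we show that the cells of $\Delta$ and $\mu_a\Delta$ lie in the same component. Collapse the strip of $a$, giving $a^*$ period $1$ and all other dual edges period $i$. Every vertex meets an edge other than $a$, so the result is a differential $q\in\Q^+$. For small $\theta>0$ we have $\Delta(e^{i\theta}q)=\Delta$. Let $q'$ be saddle-free and near $q$, with the period of $a^*$ in the lower half-plane. The other strips persist. So, as above, $T_{\Delta(q')}$ lies in degrees $-1,0$ and contains $e_bA$ for all $b\neq a$. Its remaining arc crosses $a^*$, which has negative grading, so it has a term in degree $-1$. Hence $T_{\Delta(q')}=\mu^+_{e_aA}(A)$, that is, $\Delta(q')=\mu_a\Delta$.

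It remains to count components. Marked points and the labelling of singularities do not affect their number~\cite[\S1]{CG}, and strata of genus zero are connected.

Suppose that $n=1$. Then $\Q$ is the primitive locus of a stratum with one double pole and no other pole of order at least two. In genus one it is connected, since its rotation number must be an odd divisor of $2$ (see \cite[Thm.~1.1]{Bo} and~\cite{CG}). For $g\geq2$ it has two components if the non-zero orders are $(4g-2,-2)$ or $(2g-1,2g-1,-2)$, and it is connected otherwise~\cite[Thm.~1.3]{CG}. These two signatures are condition (H).

Suppose that $n=2$. The components of $\Q$ are those of the stratum of abelian differentials with two simple poles and zeros of orders $p_f/2-1$. By \cite[Thms.~1.1, 1.2]{Bo}, this stratum is connected for $g=1$. For $g\geq2$ it has one hyperelliptic component if the non-zero orders of the zeros are $(2g)$ or $(g,g)$, and none otherwise; this is condition (H). It has two further components, distinguished by spin parity, if $g\geq3$ and all these orders are even, and one further component otherwise; this is condition (S).
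\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item The graph with one vertex and loops in the cyclic order $a_1,\dots,a_{2g},a_1,\dots,a_{2g}$ is unchanged, up to isomorphism, by every Kauer move. For $g\geq2$ all other graphs of genus $g$ with one vertex and one face, and the same multiplicity, form a single Kauer class. Three classes first occur for bipartite graphs with two vertices, seven edges and one face.
\item Corollary~\ref{cor:kauer} and Theorem~\ref{thm:rankone} give the number of Kauer classes in every derived equivalence class. In rank one we have not classified the infinitely many components of the tilting graph itself.
\end{enumerate}
\end{remark}

\end{document}
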